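\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gar}{Gar}

\begin{document}

\title{Coherent presentations of monoids with an arbitrary Garside family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Curien, \DJ uri\'c and Guiraud that, in the presentation of a monoid by a Garside family, all relations among relations follow from associativity. The proof starts from the definition of a Garside family and consists essentially of one induction on lengths of normal forms. It needs neither right-noetherianity nor minimal common multiples, so these two hypotheses are removed from the theorem. The result is applied to some monoids that they excluded.
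\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherent presentations of monoids}

Two words representing the same element of a presented monoid can usually be transformed into one another in many ways. A coherent presentation specifies, besides generators and relations, enough relations among relations to identify all these transformations.

The model example comes from Deligne's description of the actions on categories of an Artin-Tits monoid of spherical type~\cite[Theorem~1.5]{Del}. The generators are the nontrivial elements of the Coxeter group, the relations merge two generators whose lengths add up, and the relations among relations say that merging is associative. Deligne's proof is topological. His result was extended to all Artin-Tits monoids by Dobrinskaya~\cite{Dob}, and Tao and Travkin~\cite{TT} showed that his method also yields this extension. Their argument proves that certain finite posets of factorisations are contractible, using Quillen's Theorem~A and the longest elements of finite parabolic subgroups. It gives coherence in every dimension, for Artin-Tits monoids.

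\subsection{Rewriting methods and Garside families}

Gaussent, Guiraud and Malbos~\cite{GGM} obtained coherent presentations of this shape for Artin-Tits monoids and for Garside monoids by rewriting. Both classes possess Garside families~\cite{DDM,DDGKM}, that is, generating families with respect to which every element has a greedy normal form. Curien, \DJ uri\'c and Guiraud~\cite[Theorem~5.1.4]{CDG} proved a common generalisation. It applies to a Garside family containing $1$ in a left-cancellative monoid without nontrivial invertible elements, provided that the family is right-noetherian and the monoid admits minimal common right multiples (right-mcms).

Theirs is the closest earlier work, and the only earlier proof we know in that generality. It first adjoins a second family of rewriting rules and derives termination from right-noetherianity. It then resolves the critical branchings with the help of right-mcms, so that Squier's theorem~\cite{SOK} provides twelve families of relations among relations. Finally, a homotopical reduction involving ten families of $3$-spheres eliminates the additional rules and all but one of the twelve families.

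\subsection{Contributions}

We give a direct proof, which also dispenses with the two provisos. The result is Theorem~\ref{thm:main}, which reads as follows.

\begin{thm*}
Assume that $S$ is a Garside family in a left-cancellative monoid $M$, that $1\in S$, and that $1$ is the only invertible element of $M$. Then a coherent presentation of $M$ is given by the generating set $S\setminus\{1\}$, the relations $\alpha_{u,v}:u|v\Rightarrow uv$ for $uv\in S$, and the relations among relations
\[
\begin{tikzcd}[row sep=scriptsize, column sep=scriptsize]
& uv|w \arrow[Rightarrow, rd, "\alpha_{uv,w}"] \arrow[dd, phantom, "A_{u,v,w}"] & \\
u|v|w \arrow[Rightarrow, ru, "\alpha_{u,v}|w"] \arrow[Rightarrow, rd, "u|\alpha_{v,w}"'] & & uvw \\
& u|vw \arrow[Rightarrow, ru, "\alpha_{u,vw}"'] &
\end{tikzcd}
\]
for $uv,vw,uvw\in S$, where $u$, $v$, $w$ range over $S\setminus\{1\}$.
\end{thm*}

The proof chooses a transformation of each word into its normal form, and checks that these choices are compatible with the relations. The transformations may use relations in both directions, so no termination or confluence has to be established. They are produced by a single recursive formula, \eqref{eq:lambda}, and their compatibility comes down to a five-line computation in which $A_{u,v,w}$ is used once (Proposition~\ref{prop:key}). No result from the literature is invoked. In particular, the fact that the relations $\alpha_{u,v}$ present $M$, which is an input in~\cite{CDG}, is obtained along the way.

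Several ingredients are known. The properties of Garside families in Lemma~\ref{lem:head} are standard~\cite{DDM,DDGKM}. Compatible transformations to normal forms are the normalisation strategies of Guiraud and Malbos~\cite{GM}, and letting generators act on normal forms goes back to van der Waerden~\cite{vdW}. Greedy normal forms and their first letters were used to construct contractions by Dehornoy and Lafont~\cite{DL} and by Witzel~\cite{Wit}. The shift from $(u,v)$ to $(v,w)$ in our induction resembles the cyclic structure studied by Bessis~\cite{Bes} in Garside categories. What this paper adds is the recursion~\eqref{eq:lambda} on $2$-cells and the induction based on it.

Sections~\ref{sec:polygraphs} and~\ref{sec:garside} contain the definitions and the one lemma we need. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:applications} gives examples not covered by~\cite{CDG}.

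\section{Presentations by polygraphs}\label{sec:polygraphs}

This section fixes terminology, following~\cite{GGM,CDG}, for presentations (Subsection~\ref{subsec:presentations}) and for coherent presentations (Subsection~\ref{subsec:coherent}). All polygraphs have a single $0$-cell, which we omit.

\subsection{Generators and relations}\label{subsec:presentations}

A \textbf{$2$-polygraph} consists of a set $X_1$ of letters and a set $X_2$ of generating $2$-cells $\alpha:p\Rightarrow q$, where $p$ and $q$ are words over $X_1$. Concatenation of words is written $p|q$. The $2$-polygraph is a \textbf{presentation} of a monoid $M$ if $M$ is isomorphic to the quotient of the free monoid $X_1^*$ by the relations $p=q$.

The free $(2,1)$-category $X_2^\top$ has the words as $1$-cells. Its $2$-cells are the finite composites of \textbf{rewriting steps} $r|\alpha|r':r|p|r'\Rightarrow r|q|r'$ and of their formal inverses. We write $\psi\circ\varphi$ for $\varphi$ followed by $\psi$. Composites are taken up to cancellation of inverses and up to the \textbf{exchange law}
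\begin{equation}\label{eq:exchange}
(\varphi|q')\circ(p|\psi)=(q|\psi)\circ(\varphi|p')
\qquad\text{for }\varphi:p\Rightarrow q\text{ and }\psi:p'\Rightarrow q'.
\end{equation}
Thus every $2$-cell is invertible, and concatenation with a fixed word, on either side, preserves composition and identities.

\subsection{Relations among relations}\label{subsec:coherent}

A \textbf{$(3,1)$-polygraph} is a $2$-polygraph together with a set $X_3$ of pairs of parallel $2$-cells of $X_2^\top$, called generating $3$-cells. Identifying the two members of each pair gives a quotient $(2,1)$-category $X_2^\top/X_3$.

\begin{defn}
A $(3,1)$-polygraph $(X_1,X_2,X_3)$ is a \textbf{coherent presentation} of $M$ if $(X_1,X_2)$ is a presentation of $M$, and any two $2$-cells of $X_2^\top/X_3$ with the same source and the same target are equal.
\end{defn}

\section{Garside families}\label{sec:garside}

In this section, we recall the definition of a Garside family (Subsection~\ref{subsec:greedy}) and derive three properties from it (Subsection~\ref{subsec:head}). Throughout, $M$ is a left-cancellative monoid whose only invertible element is $1$.

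\subsection{Greedy decompositions}\label{subsec:greedy}

We write $f\preceq g$, and call $f$ a \textbf{left divisor} of $g$, if $g=ff'$ for some $f'$ in $M$. The element $f'$ is unique by left cancellation. Note that $fg=1$ implies $f=g=1$: indeed, $fgf=f$ gives $gf=1$, so $f$ and $g$ are invertible. Consequently, $\preceq$ is a partial order.

Let $S$ be a subset of $M$. A pair $(g_1,g_2)$ of elements of $M$ is \textbf{$S$-greedy} if
\[
h\preceq fg_1g_2\implies h\preceq fg_1\qquad\text{for all }h\in S\text{ and }f\in M.
\]
An \textbf{$S$-normal decomposition} of $g$ is a finite sequence $(s_1,\dots,s_n)$ in $S$, with product $g$, in which every pair $(s_i,s_{i+1})$ is $S$-greedy. If each element of $M$ has one, $S$ is a \textbf{Garside family}.

The next two notions serve only for comparison with~\cite{CDG}. The family $S$ is \textbf{right-noetherian} if no infinite strictly $\preceq$-increasing sequence in $S$ is bounded above by an element of $S$. The monoid $M$ \textbf{admits right-mcms} if every common upper bound of two elements, for $\preceq$, lies above a minimal one.

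\subsection{Heads and tails}\label{subsec:head}

The following facts are classical~\cite{DDM,DDGKM}. We include their proof.

\begin{lem}\label{lem:head}
Assume that $S$ is a Garside family in $M$ with $1\in S$, and let $g\in M$.
\begin{enumerate}
\item Among the left divisors of $g$ lying in $S$, there is a greatest one, $H(g)$.
\item If $T:M\to M$ is defined by $x=H(x)T(x)$, then $T^n(g)=1$ for some $n\geq0$.
\item If $fg\in S$ for some $f\in M$, then $g\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $g=1$ is clear. Otherwise, let $(s_1,\dots,s_n)$ be an $S$-normal decomposition of $g$. If $h\in S$ left-divides $fs_1\cdots s_i$ with $i\geq2$, then it left-divides $fs_1\cdots s_{i-1}$, because $(s_{i-1},s_i)$ is greedy. Hence
\[
h\preceq fg\implies h\preceq fs_1\qquad\text{for all }h\in S\text{ and }f\in M.
\]
Taking $f=1$ proves (1), with $H(g)=s_1$. So $T(g)$ has the normal decomposition $(s_2,\dots,s_n)$, and (2) follows by induction on $n$. For (3), take $h=fg$. Cancelling $f$ gives $g\preceq s_1$, whence $g=s_1\in S$.
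\end{proof}

The elements $H(g)$ and $T(g)$ are the \textbf{head} and the \textbf{tail} of $g$. Let $\ell(g)$ be the least $n$ such that $T^n(g)=1$. For $g\neq1$, we have $\ell(T(g))=\ell(g)-1$, and in particular $H(g)\neq1$. The \textbf{normal form} $N(g)$ is the word over $S\setminus\{1\}$ which is empty for $g=1$, and is otherwise given by
\[
N(g)=H(g)|N(T(g)).
\]

\section{Coherence of Garside's presentation}\label{sec:main}

We state the theorem in Subsection~\ref{subsec:statement} and prove it in the three subsections that follow.

\subsection{Main statement and sketch of proof}\label{subsec:statement}

Let $M$ and $S$ be as in Lemma~\ref{lem:head}. The $2$-polygraph $\Gar_2(S)$ has $S\setminus\{1\}$ as its set of letters, and a generating $2$-cell $\alpha_{u,v}:u|v\Rightarrow uv$ for all letters $u$, $v$ with $uv\in S$. Juxtaposition denotes the product in $M$, so the target $uv$ is a single letter. The $(3,1)$-polygraph $\Gar_3(S)$ has, in addition, a generating $3$-cell $A_{u,v,w}$ imposing
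\begin{equation}\label{eq:A}
\alpha_{uv,w}\circ(\alpha_{u,v}|w)=\alpha_{u,vw}\circ(u|\alpha_{v,w})
\end{equation}
for all letters $u$, $v$, $w$ with $uv,vw,uvw\in S$.

\begin{thm}\label{thm:main}
Assume that $S$ is a Garside family in a left-cancellative monoid $M$, that $1\in S$, and that $1$ is the only invertible element of $M$. Then $\Gar_3(S)$ is a coherent presentation of $M$.
\end{thm}

The main theorem of~\cite{CDG} is a special case.

\begin{cor}[{\cite[Theorem~5.1.4]{CDG}}]
Assume that $M$ is left-cancellative, admits right-mcms and has no nontrivial invertible element. Then $\Gar_3(S)$ is a coherent presentation of $M$ for every right-noetherian Garside family $S$ containing $1$.
\end{cor}

All $2$-cells below are taken in the quotient $X_2^\top/X_3$ for $X=\Gar_3(S)$, which we denote by $\mathcal G$. Inside a word, the element $1$ of $S$ stands for the empty word, and $\alpha_{1,u}$ and $\alpha_{u,1}$ stand for the identity $2$-cell of $u$. With this convention, \eqref{eq:A} remains true when $u$, $v$ or $w$ equals $1$: both sides are then $\alpha_{v,w}$, $\alpha_{u,w}$ or $\alpha_{u,v}$, respectively.

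We first construct $2$-cells $\lambda$ which absorb a letter into a normal form (Subsection~\ref{subsec:lambda}). We then show that absorbing two letters in turn is the same as merging them and absorbing the result (Subsection~\ref{subsec:key}). It follows that every $2$-cell is determined by its source and target (Subsection~\ref{subsec:end}).

\subsection{Absorbing a letter}\label{subsec:lambda}

For $u\in S$ and $g\in M$, we define a $2$-cell
\[
\lambda_{u,g}:u|N(g)\Rightarrow N(ug)
\]
by recursion on $\ell(ug)+\ell(g)$. If $ug=1$, it is the identity of the empty word. Otherwise, $u\preceq H(ug)$ by Lemma~\ref{lem:head}(1), so we can write
\[
H(ug)=uw,\qquad T(ug)=t.
\]
Then $w\in S$ by Lemma~\ref{lem:head}(3), and $g=wt$ by left cancellation. Since
\[
\ell(wt)+\ell(t)=\ell(g)+\ell(ug)-1,
\]
the $2$-cell $\lambda_{w,t}$ is already defined. We let $\lambda_{u,g}$ be the zigzag
\[
\begin{tikzcd}[column sep=huge]
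u|N(g) & u|w|N(t) \arrow[Rightarrow, l, "u|\lambda_{w,t}"'] \arrow[Rightarrow, r, "\alpha_{u,w}|N(t)"] & uw|N(t)=N(ug).
\end{tikzcd}
\]
In other words, $\lambda_{u,g}$ is determined by
\begin{equation}\label{eq:lambda}
\lambda_{u,g}\circ(u|\lambda_{w,t})=\alpha_{u,w}|N(t).
\end{equation}

\subsection{Absorbing a product}\label{subsec:key}

The next proposition is the only place where the $3$-cells are used.

\begin{prop}\label{prop:key}
Assume that $u$, $v$ and $uv$ lie in $S$. Then, for every $g$ in $M$,
\[
\lambda_{uv,g}\circ(\alpha_{u,v}|N(g))=\lambda_{u,vg}\circ(u|\lambda_{v,g}).
\]
\end{prop}

\begin{proof}
We use induction on $\ell(uvg)+\ell(vg)+\ell(g)$. If $uvg=1$, both sides are identities. Otherwise, as $uv\in S$, we can write $H(uvg)=uvw$ and $T(uvg)=t$. Then $g=wt$, and both $w$ and $vw$ lie in $S$ by Lemma~\ref{lem:head}(3). The sum attached to the triple $(v,w,t)$ is
\[
\ell(vwt)+\ell(wt)+\ell(t)=\ell(vg)+\ell(g)+\ell(uvg)-1,
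\]
so the proposition holds for that triple. The cells $\lambda_{uv,g}$ and $\lambda_{u,vg}$ are defined from the same head $(uv)w=u(vw)$ and the same tail $t$. Therefore
\begin{align*}
&\lambda_{uv,g}\circ(\alpha_{u,v}|N(g))\circ(u|v|\lambda_{w,t})\\
&\qquad=\lambda_{uv,g}\circ(uv|\lambda_{w,t})\circ(\alpha_{u,v}|w|N(t))
&&\text{by \eqref{eq:exchange}}\\
&\qquad=(\alpha_{uv,w}|N(t))\circ(\alpha_{u,v}|w|N(t))
&&\text{by \eqref{eq:lambda} for }\lambda_{uv,g}\\
&\qquad=(\alpha_{u,vw}|N(t))\circ(u|\alpha_{v,w}|N(t))
&&\text{by \eqref{eq:A}}\\
&\qquad=\lambda_{u,vg}\circ(u|\lambda_{vw,t})\circ(u|\alpha_{v,w}|N(t))
&&\text{by \eqref{eq:lambda} for }\lambda_{u,vg}\\
&\qquad=\lambda_{u,vg}\circ(u|\lambda_{v,g})\circ(u|v|\lambda_{w,t})
&&\text{by the case }(v,w,t).
\end{align*}
It remains to cancel the invertible $2$-cell $u|v|\lambda_{w,t}$.
\end{proof}

The five equalities correspond to the five regions of the following diagram, whose outer square is the assertion of the proposition. Surrounding words are omitted from the labels.
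\[
\begin{tikzcd}[row sep=2.4em, column sep=2.6em]
u|v|N(g) \arrow[Rightarrow, rrr, "\alpha_{u,v}"] \arrow[Rightarrow, ddd, "\lambda_{v,g}"'] & & & uv|N(g) \arrow[Rightarrow, ddd, "\lambda_{uv,g}"] \\
& u|v|w|N(t) \arrow[Rightarrow, lu, "\lambda_{w,t}"'] \arrow[Rightarrow, r, "\alpha_{u,v}"] \arrow[Rightarrow, d, "\alpha_{v,w}"'] \arrow[rd, phantom, "A_{u,v,w}"] & uv|w|N(t) \arrow[Rightarrow, ru, "\lambda_{w,t}"] \arrow[Rightarrow, d, "\alpha_{uv,w}"] & \\
& u|vw|N(t) \arrow[Rightarrow, ld, "\lambda_{vw,t}"] \arrow[Rightarrow, r, "\alpha_{u,vw}"'] & uvw|N(t) \arrow[equal, rd] & \\
u|N(vg) \arrow[Rightarrow, rrr, "\lambda_{u,vg}"'] & & & N(uvg)
\end{tikzcd}
\]

\subsection{Normalising a word}\label{subsec:end}

We conclude by absorbing the letters of a word one at a time, from the right.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\overline p$ for the product in $M$ of the letters of a word $p$. The source and the target of any $2$-cell have the same product. Define $\sigma_p:p\Rightarrow N(\overline p)$ to be the identity if $p$ is empty, and put
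\[
\sigma_{u|p}=\lambda_{u,\overline p}\circ(u|\sigma_p)
\]
for every letter $u$. The morphism $p\mapsto\overline p$ is onto $M$, since $\overline{N(g)}=g$. If $\overline p=\overline q$, then $\sigma_q^{-1}\circ\sigma_p$ is a $2$-cell from $p$ to $q$. Hence $\Gar_2(S)$ is a presentation of $M$.

For coherence, we show that every $2$-cell $\varphi:p\Rightarrow q$ of $\mathcal G$ satisfies
\begin{equation}\label{eq:natural}
\sigma_q\circ\varphi=\sigma_p.
\end{equation}
This property holds for identities and is preserved by composition and inversion. By the definition of $\sigma$, it also passes from $\varphi$ to $u|\varphi$ for every letter $u$. So it suffices to treat $\varphi=\alpha_{u,v}|r$, where $\alpha_{u,v}$ is a generating $2$-cell and $r$ is a word. With $g=\overline r$, the exchange law and Proposition~\ref{prop:key} give
\begin{align*}
\sigma_{uv|r}\circ(\alpha_{u,v}|r)
&=\lambda_{uv,g}\circ(\alpha_{u,v}|N(g))\circ(u|v|\sigma_r)\\
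&=\lambda_{u,vg}\circ(u|\lambda_{v,g})\circ(u|v|\sigma_r)
=\sigma_{u|v|r}.
\end{align*}
This proves~\eqref{eq:natural}. Thus $\sigma_q^{-1}\circ\sigma_p$ is the only $2$-cell of $\mathcal G$ from $p$ to $q$.
\end{proof}

\begin{rem}
Suppose that $g\neq1$ in~\eqref{eq:lambda}, and write $H(g)=ww'$. Unfolding the recursion twice shows that $\lambda_{u,g}$ first transforms $u|ww'$ into $uw|w'$, and then absorbs $w'$ into $N(T(g))$. On words, this is the usual algorithm for left-multiplying a normal form~\cite[Chapter~III]{DDGKM}. Formula~\eqref{eq:lambda} performs half a step of that algorithm, which is why each inductive step needs only one $3$-cell. The head $uw$ is reached in a single move. The rewriting rules of~\cite{CDG} may instead approach it through a chain of intermediate divisors, and right-noetherianity is needed there to make such chains finite.
\end{rem}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}

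This section gives three cancellative monoids without nontrivial invertible elements, each with a Garside family to which Theorem~\ref{thm:main} applies and \cite[Theorem~5.1.4]{CDG} does not. Right-noetherianity fails in Subsections~\ref{subsec:klein} and~\ref{subsec:reals}, and right-mcms are missing in Subsection~\ref{subsec:nomcm}.

\subsection{The Klein bottle monoid}\label{subsec:klein}

In the monoid $K^+=\langle a,b\mid bab=a\rangle$, the left divisors of $a^2$ form a Garside family $S$ (see~\cite[Example~IV.2.35]{DDGKM} and \cite[Example~5.5.2]{CDG}). Since $a=b^nab^n$ for all $n$, the strictly increasing sequence $b,b^2,b^3,\dots$ lies in $S$ and is bounded by $a$. So $S$ is not right-noetherian, and it is given in~\cite{CDG} as an example beyond the reach of the theorem and the proof found there. By Theorem~\ref{thm:main}, $\Gar_3(S)$ is nevertheless a coherent presentation of $K^+$.

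\subsection{Nonnegative real numbers}\label{subsec:reals}

In the additive monoid $\mathbb R_{\geq0}$, with neutral element $0$, let $S=[0,1]$. Every pair $(1,s)$ is $S$-greedy, so every element has a normal decomposition $(1,\dots,1,s)$ with $s\in S$. We obtain a coherent presentation with a letter for each $u\in(0,1]$, a generating $2$-cell $u|v\Rightarrow u+v$ for $u+v\leq1$, and a generating $3$-cell $A_{u,v,w}$ for $u+v+w\leq1$. Here the completed rewriting system of~\cite[Subsection~5.2]{CDG} does not terminate, as it contains the path
\[
\tfrac12\big|1\Rightarrow\tfrac34\big|\tfrac34\Rightarrow\tfrac78\big|\tfrac58\Rightarrow\tfrac{15}{16}\big|\tfrac{9}{16}\Rightarrow\cdots.
\]

\subsection{A monoid without right-mcms}\label{subsec:nomcm}

Let $P$ be the additive submonoid $\{0\}\cup(\mathbb R_{>0})^2$ of $\mathbb R^2$. The common multiples of $(1,2)$ and $(2,1)$ in $P$ are the pairs $(x,y)$ with $x>2$ and $y>2$, and none of them is minimal. Hence $M=P\times\mathbb N$ does not admit right-mcms.

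Put $S=P\times\{0,1\}$. Divisibility in $M$ is componentwise, so the pair $((p,1),(0,1))$ is $S$-greedy for every $p$ in $P$. Each element of $M$ outside $S$ therefore has a normal decomposition $((p,1),(0,1),\dots,(0,1))$. Thus $S$ is a Garside family, and $\Gar_3(S)$ is a coherent presentation of $M$.

\end{document}
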